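\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vx}{{\bf x}}
\newcommand{\pr}{\textup{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\baselineskip=17pt

\title[The rate of convergence in the prime number race]{A short proof of the Gaussian rate of convergence in the Shanks--R\'enyi prime number race}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under the Generalized Riemann Hypothesis and the Linear Independence Hypothesis, the normalized errors in the prime counts of $r$ reduced classes modulo $q$ have a joint limiting distribution. Y. Lamzouri proved that, measured on balls centered at the origin, this distribution approaches a Gaussian at the exact rate $1/\log^2q$. We give a short proof of this theorem, valid for every radius, and include proofs of the covariance estimates on which it depends. We also derive Lamzouri's three large deviation theorems from a single estimate, with a smaller error term in the last of them.
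\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\dots,a_r$ be distinct reduced residues modulo $q\geq 3$. The prime number race of Shanks and R\'enyi (see \cite{KT}) asks how the counts $\pi(x;q,a_1),\dots,\pi(x;q,a_r)$ compare as $x$ grows. M. Rubinstein and P. Sarnak \cite{RS} turned this into a problem of probability. They assumed the Generalized Riemann Hypothesis GRH, and the hypothesis LI that the nonnegative ordinates of the non-trivial zeros of the Dirichlet $L$-functions modulo $q$ are linearly independent over $\mathbb{Q}$. They showed that the vector with coordinates
$$\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a_j)-\pi(x)\big),\qquad 1\leq j\leq r,$$
then has a limiting logarithmic distribution $\mu=\mu_{q;a_1,\dots,a_r}$, namely the law of $X=(X(q,a_1),\dots,X(q,a_r))$, where
\begin{equation}\label{model}
X(q,a)=-C_q(a)+\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{2\re\big(\chi(a)U(\gamma_\chi)\big)}{\sqrt{\frac14+\gamma_\chi^2}}.
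\end{equation}
Here $\chi$ runs over the non-principal characters modulo $q$, and $\frac12+i\gamma_\chi$ over the non-trivial zeros of $L(s,\chi)$. The $U(\gamma_\chi)$ are independent and uniform on the unit circle. The number $1+C_q(a)$ counts the square roots of $a$ modulo $q$, so $|C_q(a)|\leq q^{o(1)}$.

For $(a,q)=1$ put
$$B(a):=\sum_{\chi\neq\chi_0}\chi(a)b(\chi),\quad\text{where}\quad b(\chi):=\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2}.$$
The ordinates for $\overline\chi$ are the negatives of those for $\chi$, and LI excludes the ordinate $0$. Hence $X(q,a_j)$ and $X(q,a_k)$ have covariance $B(a_ja_k^{-1})$. We write $\sigma^2:=B(1)$ for the variance, which is called $\textup{Var}(q)$ in \cite{La1}. We denote the Euclidean and maximum norms by $\|\cdot\|$ and $|\cdot|_\infty$, and a standard Gaussian vector in $\mathbb{R}^r$ by $G$. Implied constants are absolute unless a subscript says otherwise.

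Rubinstein and Sarnak proved that $X/\sigma$ tends in law to $G$ as $q\to\infty$. Our main purpose is to give a simple proof of the theorem of Y. Lamzouri \cite[Theorem 1]{La1} which finds the rate. It is stated there for $\lambda\leq\sqrt{\log\log q}$, a restriction we do not need.

\begin{Thm}\label{T1}
Suppose that GRH and LI hold, that $r\geq2$ is fixed and that $q$ is large. Uniformly in $\lambda>0$ and in the distinct reduced residues $a_1,\dots,a_r$,
$$\mu\big(\|\vx\|>\lambda\sigma\big)=\pr\big(\|G\|>\lambda\big)+O_r\left(\frac1{\log^2q}\right).$$
The error term is best possible: whenever $a_2\equiv-a_1\bmod q$ and $1/4<\lambda<3/4$,
$$\Big|\mu\big(\|\vx\|>\lambda\sigma\big)-\pr\big(\|G\|>\lambda\big)\Big|\gg_r\frac1{\log^2q}.$$
\end{Thm}

The proof in \cite{La1} is by Fourier inversion in $\mathbb{R}^r$. It truncates $\mu$ by a large deviation bound, truncates $\hat\mu$ by a decay estimate for products of Bessel functions, and integrates a Hermite expansion. It also imports the order of the covariances from \cite{La2}. There, as in the work of D. Fiorilli and G. Martin \cite{FiM}, one has to approximate $L'/L(1,\chi)$ by sums over primes. Later, Fourier inversion was replaced in the study of races by Stein's method (A. Harper and Lamzouri \cite{HL}) and by Lindeberg's method (K. Ford, Harper and Lamzouri \cite{FHL}). These two papers concern orderings rather than balls, and they too take their covariance estimates from \cite{La2}.

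Like \cite{HL} and \cite{FHL}, we compare $X/\sigma$ with a Gaussian vector $Z$ having the same covariances. The textbook form of Lindeberg's argument \cite{Lin} is enough for this. Our simplifications are in the other two steps.

The first is arithmetic. We use the partial fraction formula for $L'/L$ and orthogonality, as \cite{FiM} and \cite{La2} do, but at $s=1+q^{-1/2}$ instead of $s=1$. Such a shift is familiar from proofs of zero-free regions. Here it barely changes the sum over zeros, while the sum over primes converges absolutely and can be bounded using only $0\leq\Lambda(n)\leq\log n$. No estimate for $L'/L(1,\chi)$ is required.

The second is to write $G$ in polar coordinates, a classical device for Gaussian quadratic forms. It shows that $\|Z\|^2$ is distributed as $(1+Q)\|G\|^2$, where $Q$ is independent of $\|G\|$, has mean zero, and is $O_r(1/\log q)$. Both parts of Theorem \ref{T1} then come from Taylor's formula in one variable.

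The proof occupies Sections 2 and 3, and quotes only \eqref{model} and the classical identity \eqref{hadamard}. In Section 4, which is not needed for Theorem \ref{T1}, we treat the other theorems of \cite{La1}. The next statement contains both Theorem 2 and Theorem 3 of that paper; the former is the case $v\leq A$.

\begin{Thm}\label{T2}
Under the hypotheses of Theorem \ref{T1}, let $0\leq V\leq\phi(q)\log^2q$ and put $v=V/(\phi(q)\log q)$. There are $c_1,\dots,c_4>0$, depending only on $r$, such that
$$\exp\left(-\frac{c_1V^2e^{c_2v}}{\phi(q)\log q}\right)\ll_r\mu\big(\|\vx\|>V\big)\ll_r\exp\left(-\frac{c_3V^2e^{c_4v}}{\phi(q)\log q}\right).$$
\end{Thm}

To describe larger deviations, let $I_\nu$ be the modified Bessel function of order $\nu$, and define\footnote{We use only the integral definition of $A_0$. It gives $A_0<5/4$, since $\log I_0(t)\leq\min(t^2/4,t)$, so the decimal value printed in the arXiv version of \cite{La1} should be disregarded.}
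\begin{align*}
A_0&:=1+\int_0^1\frac{\log I_0(t)}{t^2}\,dt+\int_1^\infty\frac{\log I_0(t)-t}{t^2}\,dt,\\
L&:=\frac{\phi(q)}{\phi(q)-1}\Big(\log q-\sum_{p\mid q}\frac{\log p}{p-1}\Big)+A_0-\log\pi.
\end{align*}

\begin{Thm}\label{T3}
Suppose that GRH and LI hold and that $q$ is large. Uniformly for $2\leq r\leq\phi(q)-1$, distinct reduced residues $a_1,\dots,a_r$, and $V\geq\phi(q)\log^2q$, the quantity $-\log\mu(|\vx|_\infty>V)$ is
$$e^{-L}\sqrt{\frac{2(\phi(q)-1)V}{\pi}}\exp\left(\sqrt{L^2+\frac{2\pi V}{\phi(q)-1}}\right)\left(1+O\bigg(\Big(\frac{\phi(q)\log^2q}{V}\Big)^{1/2}\bigg)\right).$$
\end{Thm}

This is \cite[Theorem 4]{La1}, with the exponent $1/4$ improved to $1/2$. Its antecedents for the zeta function are due to H. L. Montgomery \cite{Mont} and W. Monach \cite{Mona}; see \cite{My} and \cite{GL} for later refinements and generalizations. In \cite{La1}, Theorem \ref{T2} rests on inequalities of Montgomery and A. M. Odlyzko \cite{MO}, and Theorem \ref{T3} on a separate saddle-point analysis. We work with the same Laplace transform as \cite{La1}, but estimate its logarithmic derivative. Both theorems then follow from H. Cram\'er's change of measure \cite{Cr} and Chebyshev's inequality.

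From now on we assume GRH and LI, and take $q$ to be large.

\section{The size of the covariances}

The following estimates are known (see \cite{RS}, \cite{FiM} and \cite[Section 5]{La2}); the point is the short proof.

\begin{pro}\label{cov}
We have $\sigma^2\sim\phi(q)\log q$ and $B(-1)\leq-\phi(q)/2$. Moreover $B(a)\ll\phi(q)$ for every reduced residue $a\not\equiv1\bmod q$.
\end{pro}

\begin{proof}
Put $\eta=q^{-1/2}$. Let $\chi^*$ be the primitive character inducing $\chi$, let $q^*_\chi$ be its modulus, and let $\kappa=(1-\chi(-1))/2$. For $\chi\neq\chi_0$, the Hadamard factorization gives \cite[Chapter 12, (17) and (18)]{Da}
\begin{equation}\label{hadamard}
\sum_{\gamma_\chi}\frac{1+2\eta}{(\frac12+\eta)^2+\gamma_\chi^2}=\log\frac{q^*_\chi}{\pi}+\frac{\Gamma'}{\Gamma}\Big(\frac{1+\eta+\kappa}2\Big)+2\re\frac{L'}{L}(1+\eta,\chi^*).
\end{equation}
Comparing term by term, the left side is $(1+O(\eta))b(\chi)$. Since $\frac{\Gamma'}{\Gamma}(\frac12)=\frac{\Gamma'}{\Gamma}(1)-2\log2$, there is an absolute constant $c_0$ such that $b(\chi)$ equals
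$$\log q-c_0-\chi(-1)\log2-\log\frac q{q^*_\chi}-2\re\sum_{n\geq1}\frac{\Lambda(n)\chi^*(n)}{n^{1+\eta}},$$
up to an error $O(\eta\, b(\chi)+\eta)$. For $\chi=\chi_0$ the displayed expression is $O(1/\eta)$. We multiply by $\chi(a)$ and sum over all $\chi\bmod q$, which gives
\begin{equation}\label{Bformula}
\begin{aligned}
B(a)={}&\phi(q)(\log q-c_0)\one_{a\equiv1}-\phi(q)(\log2)\one_{a\equiv-1}\\
&-S(a)-T(a)-T(a^{-1})+O(\eta\sigma^2+\sqrt q),
\end{aligned}
\end{equation}
where
$$S(a):=\sum_{\chi}\chi(a)\log\frac q{q^*_\chi},\qquad T(a):=\sum_{n\geq1}\frac{\Lambda(n)}{n^{1+\eta}}\sum_\chi\chi(a)\chi^*(n).$$

For $d\mid q$, the characters with $q^*_\chi\mid d$ are exactly those induced by the characters modulo $d$. Now $\log(q/q^*_\chi)$ is the sum of $\Lambda(d)$ over the $d\mid q$ with $q^*_\chi\mid q/d$. Also $\chi^*(n)=0$ unless $q^*_\chi$ divides $q_n$, the largest divisor of $q$ coprime to $n$. Orthogonality therefore gives (compare \cite[Proposition 3.3]{FiM})
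$$S(a)=\sum_{\substack{d\mid q\\ a\equiv1\bmod q/d}}\Lambda(d)\phi(q/d),\qquad T(a)=\sum_{\substack{n\geq1\\ an\equiv1\bmod q_n}}\frac{\Lambda(n)\phi(q_n)}{n^{1+\eta}}.$$
In particular $S(a)$ and $T(a)$ are nonnegative.

If $p^\nu\,\|\,q$, then $\sum_{k=1}^\nu\phi(q/p^k)=\phi(q)/(p-1)$. Hence
\begin{equation}\label{S1}
S(1)=\phi(q)\sum_{p\mid q}\frac{\log p}{p-1}=o(\phi(q)\log q),
\end{equation}
because the sum over $p$ is at most $O_y(1)+y^{-1}\log q$ for every $y\geq1$. If $a\not\equiv1\bmod q$, then the congruence $a\equiv1\bmod q/d$ cannot hold for two coprime values of $d$. So the powers of at most one prime $p$ contribute to $S(a)$, and $S(a)\leq\phi(q)\max_p\frac{\log p}{p-1}\leq\phi(q)$.

In $T(a)$, the powers of primes dividing $q$ contribute at most $\phi(q)\sum_p\log p/(p-1)^2\ll\phi(q)$. The remaining $n$ lie in one class modulo $q$. We separate the least member of the class, and use $\Lambda(n)\leq\log n\leq2n^{\eta/2}/\eta$ for the others. Their total contribution is at most
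$$\phi(q)\Big(1+\frac2\eta\sum_{k\geq1}(kq)^{-1-\eta/2}\Big)\ll\phi(q)\Big(1+\frac1{q\eta^2}\Big)\ll\phi(q).$$

Taking $a=1$ in \eqref{Bformula} now gives $\sigma^2\sim\phi(q)\log q$. The error term in \eqref{Bformula} is therefore $o(\phi(q))$, and $B(a)\ll\phi(q)$ follows for $a\not\equiv1$. Finally, since $S$ and $T$ are nonnegative, $B(-1)\leq-(\log2+o(1))\phi(q)\leq-\phi(q)/2$.
\end{proof}

\section{Comparison with a Gaussian vector: Proof of Theorem \ref{T1}}

Put $\epsilon_{jk}:=B(a_ja_k^{-1})/\sigma^2$. Then $\epsilon_{jj}=1$, and $\epsilon_{jk}\ll1/\log q$ for $j\neq k$ by Proposition \ref{cov}. We shall prove the following version of \cite[Theorem 3.2]{La1}, in which $\lambda$ is unrestricted and the second term is in closed form.

\begin{thm}\label{expansion}
For fixed $r\geq2$, uniformly in $\lambda>0$ and $a_1,\dots,a_r$,
$$\mu\big(\|\vx\|>\lambda\sigma\big)=\pr\big(\|G\|>\lambda\big)+F_r(\lambda)\sum_{j<k}\epsilon_{jk}^2+O_r\left(\frac1{\log^3q}\right),$$
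where
$$F_r(\lambda):=\frac{\lambda^2-r-2}{r(r+2)\Gamma(r/2)}\Big(\frac{\lambda^2}2\Big)^{r/2}e^{-\lambda^2/2}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $F_r$ is bounded and $\sum_{j<k}\epsilon_{jk}^2\ll_r1/\log^2q$, which gives the first part. If $a_2\equiv-a_1$, then $\epsilon_{12}^2\gg1/\log^2q$ by Proposition \ref{cov}. The second part follows, since $|F_r|$ is bounded away from zero on $[1/4,3/4]$, and indeed on any compact subset of $(0,\infty)$ that omits $\sqrt{r+2}$.
\end{proof}

Let $Z$ be a centered Gaussian vector with covariance matrix $(\epsilon_{jk})$. Number the terms of the double sum in \eqref{model} by $n=1,2,\dots$, and let $w_n$ be the weight $2(\frac14+\gamma_\chi^2)^{-1/2}$ of the $n$-th term. Then
\begin{equation}\label{weights}
0<w_n\leq4\qquad\text{and}\qquad\sum_nw_n^2=2\sigma^2.
\end{equation}
Our only lemma is Lindeberg's replacement argument.

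\begin{lem}\label{lindeberg}
Let $f$ be a smooth function on $\mathbb{R}^r$ whose partial derivatives of order at most $3$ are bounded by $H$. Then
$$\ex f(X/\sigma)-\ex f(Z)\ll_rHq^{-1/2+o(1)}.$$
\end{lem}

\begin{proof}
Removing the constants $C_q(a_j)$ changes $\ex f(X/\sigma)$ by $O_r(Hq^{o(1)}/\sigma)$, which is admissible. What remains of $X/\sigma$ is a sum $\sum_n\xi_n$ of independent centered vectors with $\|\xi_n\|\leq\sqrt r\,w_n/\sigma$. Let $\zeta_n$ be centered Gaussian vectors with the same covariances as the $\xi_n$, independent of each other and of the $\xi_n$. Then $\ex\|\zeta_n\|^3\ll_r(w_n/\sigma)^3$, and $\sum_n\zeta_n$ has the law of $Z$.

For $n\leq N$ let $R_n=\xi_1+\dots+\xi_{n-1}+\zeta_{n+1}+\dots+\zeta_N$. In the Taylor expansions of $f(R_n+\xi_n)$ and $f(R_n+\zeta_n)$ about $R_n$, the terms of order at most $2$ have equal expectations, by independence. Thus
$$\ex f(R_n+\xi_n)-\ex f(R_n+\zeta_n)\ll_rH(w_n/\sigma)^3.$$
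The sum over $n\leq N$ telescopes, and \eqref{weights} gives
$$\ex f\Big(\sum_{n\leq N}\xi_n\Big)-\ex f\Big(\sum_{n\leq N}\zeta_n\Big)\ll_r\frac H{\sigma^3}\sum_nw_n^3\leq\frac{8H}\sigma.$$
Both series converge in $L^2$ and $f$ is Lipschitz, so we may let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
We first prove the formula with $\pr(\|Z\|>\lambda)$ on the left. Write $G=\|G\|\theta$, so that $\theta$ is uniform on the unit sphere and independent of $\|G\|$. We may take $Z$ to be the image of $G$ under the symmetric square root of $(\epsilon_{jk})$. Then
\begin{equation}\label{polar}
\|Z\|^2=(1+Q)\|G\|^2,\quad\text{where}\quad Q:=2\sum_{j<k}\epsilon_{jk}\theta_j\theta_k\ll_r\frac1{\log q}.
\end{equation}
The law of $\theta$ is invariant under changing the sign of any coordinate, and $\ex(\theta_1^2\theta_2^2)=\ex(G_1^2G_2^2)/\ex\|G\|^4=1/(r(r+2))$. Therefore
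$$\ex(Q)=0\qquad\text{and}\qquad\ex(Q^2)=\frac4{r(r+2)}\sum_{j<k}\epsilon_{jk}^2.$$

For $|u|\leq1/2$ put $z=\lambda^2/(2+2u)$ and
$$\psi(u):=\pr\big((1+u)\|G\|^2>\lambda^2\big)=\frac1{\Gamma(r/2)}\int_z^\infty t^{r/2-1}e^{-t}\,dt.$$
Since $dz/du=-z/(1+u)$, we find
$$\psi'(u)=\frac{z^{r/2}e^{-z}}{\Gamma(r/2)(1+u)},\qquad\psi''(u)=\frac{(z-r/2-1)z^{r/2}e^{-z}}{\Gamma(r/2)(1+u)^2}.$$
Likewise $\psi'''(u)$ is $z^{r/2}e^{-z}(1+u)^{-3}$ times a quadratic polynomial in $z$ depending only on $r$, so it is $O_r(1)$ uniformly in $\lambda$. By \eqref{polar}, independence and Taylor's formula,
$$\pr\big(\|Z\|>\lambda\big)=\ex\,\psi(Q)=\psi(0)+\tfrac12\psi''(0)\,\ex(Q^2)+O_r\left(\frac1{\log^3q}\right),$$
which is the required expression.

It remains to replace $Z$ by $X/\sigma$. Let $\delta=q^{-1/9}$, and fix a smooth probability density $g$ supported in the unit ball of $\mathbb{R}^r$. For real $t$, let $f_t$ be the convolution of $\one_{\|\vx\|>t}$ with $\delta^{-r}g(\vx/\delta)$. Then
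$$\one_{\|\vx\|>t+\delta}\leq f_t(\vx)\leq\one_{\|\vx\|>t-\delta}.$$
Lemma \ref{lindeberg} applies to $f_t$ with $H\ll_r\delta^{-3}$, and its error is $O_r(q^{-1/6+o(1)})=O_r(\delta)$. The choices $t=\lambda\pm\delta$ give
$$\pr\big(\|Z\|>\lambda+2\delta\big)-O_r(\delta)\leq\mu\big(\|\vx\|>\lambda\sigma\big)\leq\pr\big(\|Z\|>\lambda-2\delta\big)+O_r(\delta).$$
The variable $\|G\|$ has a bounded density, so conditioning on $\theta$ in \eqref{polar} shows that the density of $\|Z\|$ is $O_r(1)$. Hence both bounds equal $\pr(\|Z\|>\lambda)+O_r(\delta)$, and the proof is complete.
\end{proof}

\section{Large deviations: Proof of Theorems \ref{T2} and \ref{T3}}

Put $m:=(\phi(q)-1)/(2\pi)$. By \eqref{S1} and Proposition \ref{cov}, we have $L\sim\log q$ and $\sigma^2\asymp mL$. By rotation invariance, every $X(q,a)+C_q(a)$ has the law of the symmetric variable $Y:=\sum_nw_n\cos\vartheta_n$, where the $\vartheta_n$ are independent and uniform on $[0,2\pi]$. Let
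$$K(s):=\log\ex\big(e^{sY}\big)=\sum_n\log I_0(sw_n),\qquad h:=(\log I_0)'=I_1/I_0.$$
The numbers $h(u)$ and $h'(u)$ are the mean and variance of $\cos\vartheta$ for the probability density proportional to $e^{u\cos\vartheta}$. So $h(0)=0$ and $0<h'\leq1$, and $h(u)\asymp u$ on $[0,4]$. By \eqref{weights} we may differentiate $K$ twice term by term, and
\begin{equation}\label{easyK}
0<K''(s)\leq2\sigma^2\quad(s\geq0),\qquad K'(s)\asymp smL\quad(0\leq s\leq1).
\end{equation}
The main estimate of this section covers the remaining values of $s$.

\begin{pro}\label{Kprime}
For $s\geq1$ we have $K'(s)=m(\log^2s+2L\log s)+O(mL)$.
\end{pro}

\begin{proof}
For $\nu=0,1$ and $u\geq1$ we have $I_\nu(u)=e^u(2\pi u)^{-1/2}(1+O(1/u))$ \cite[\S7.23]{Wa}, so $1-h(u)\ll1/u$. Together with $h(u)\leq u$, this shows that $dh$ is a probability measure on $(0,\infty)$ for which $\log^2u$ is integrable. Two integrations by parts give
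\begin{equation}\label{A0}
-\int_0^\infty\log u\,dh(u)=\int_0^1\frac{h(u)}u\,du+\int_1^\infty\frac{h(u)-1}u\,du=A_0.
\end{equation}
Let $N(T)$ be the number of $n$ with $2/w_n\leq T$, and let $M(T)$ be the sum of $w_n$ over these $n$. Then
\begin{equation}\label{mixture}
K'(s)=\sum_nw_nh(sw_n)=\int_0^\infty M(2s/u)\,dh(u).
\end{equation}

For $\chi\neq\chi_0$ and $T\geq2$, the number of ordinates with $|\gamma_\chi|\leq T$ is $\frac T\pi\log\frac{q^*_\chi T}{2\pi e}+O(\log qT)$ \cite[Chapter 16]{Da}. Let $\ell$ be the mean of $\log(q^*_\chi/2\pi)$ over $\chi\neq\chi_0$. By \eqref{S1}, $L=\ell+\log2+A_0$. We sum over $\chi$, noting that half of all the ordinates are positive and that $2/w_n$ differs from its ordinate by at most $1/2$. This gives
$$N(T)=mT(\log T+\ell-1)+O(m\log qT)$$
for $T\geq3$, and by monotonicity for $T\geq1$. Hence $M(T)\ll mL$ for $T\leq1$, and partial summation yields
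$$M(T)=m(\log^2T+2\ell\log T)+O(mL)\qquad(T\geq1).$$
With $y=\log(2/u)$, it follows that
$$M(2s/u)=m\big(\log^2s+2(\ell+y)\log s\big)+O\big(mL(1+y^2)\big).$$
This holds also when $2s/u<1$, for then $0\leq\log s\leq|y|$ and the error term absorbs everything. Insert it in \eqref{mixture} and apply \eqref{A0}.
\end{proof}

Thus $K'$ is an increasing bijection of $[0,\infty)$. Let $s(\cdot)$ be its inverse, and put $J(V):=\sup_{s\geq0}(sV-K(s))$. For $V\geq0$ the supremum is attained at $s(V)$, so $J(0)=0$ and $J'(V)=s(V)$.

\begin{lem}\label{tilt}
For $V\geq\sigma$ we have
$$\tfrac12e^{-J(V+5\sigma)}\leq\mu(|\vx|_\infty>V)\leq2re^{-J(V-\sigma)}.$$
\end{lem}

\begin{proof}
Since $|C_q(a)|\leq\sigma$, the middle term lies between $\pr(Y>V+\sigma)$ and $2r\pr(Y>V-\sigma)$. Markov's inequality for $e^{sY}$ gives the upper bound. For the lower bound take $s=s(V+3\sigma)$. Under the probability measure $e^{sY-K(s)}d\pr$, the variable $Y$ has mean $V+3\sigma$ and variance $K''(s)\leq2\sigma^2$. By Chebyshev's inequality, this measure gives mass at least $1/2$ to the event $V+\sigma<Y<V+5\sigma$. Therefore
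$$\pr(Y>V+\sigma)\geq\tfrac12e^{K(s)-s(V+5\sigma)}\geq\tfrac12e^{-J(V+5\sigma)},$$
as claimed.
\end{proof}

\begin{lem}\label{rate}
Let $V\geq0$ and $W:=\sqrt{L^2+V/m}$. Then
\begin{equation}\label{Jlarge}
J(V)=2m\big(W+O(L)\big)e^{W-L}.
\end{equation}
If $V\leq3\phi(q)\log^2q$, then for some absolute constants $c,C>0$,
\begin{equation}\label{Jsmall}
\frac{V^2}{\sigma^2}e^{cV/\sigma^2}\ll J(V)\ll\frac{V^2}{\sigma^2}e^{CV/\sigma^2}.
\end{equation}
\end{lem}

\begin{proof}
For $x\geq L$ let $s_x:=s(m(x^2-L^2))$, so that $J(V)=2m\int_L^Wxs_x\,dx$. We claim that
\begin{equation}\label{inverse}
s_x=e^{x-L}\big(1+O(L/x)\big)\qquad\text{and}\qquad s_x\asymp e^{x-L}-1.
\end{equation}
If $s_x\leq1$, then \eqref{easyK} gives $x^2-L^2\asymp s_xL$. So $x\asymp L$ and $x-L\asymp s_x$, and both claims follow. If $s_x\geq1$, then Proposition \ref{Kprime} gives $x^2=(L+\log s_x)^2+O(L)$, whence $\log s_x=x-L+O(L/x)$. This proves the first claim and shows that $s_x\asymp e^{x-L}$. The second claim follows because $x-L\gg1$, by monotonicity and the case $s_x=1$.

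Integrating the first estimate in \eqref{inverse} gives \eqref{Jlarge}. If $V\leq3\phi(q)\log^2q$, then $W\asymp L$ and $D:=W-L\asymp V/\sigma^2$. The second estimate then gives $J(V)\asymp\sigma^2(e^D-1-D)$. This implies \eqref{Jsmall}, since $D^2e^{D/2}\ll e^D-1-D\leq D^2e^D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $|\vx|_\infty\leq\|\vx\|\leq\sqrt r\,|\vx|_\infty$. For $V\geq V_0:=2\sqrt r\,\sigma$, Lemma \ref{tilt} therefore gives
$$\tfrac12e^{-J(3V)}\leq\mu(\|\vx\|>V)\leq2re^{-J(V/(2\sqrt r))},$$
and we apply \eqref{Jsmall}. For $V<V_0$ the tail lies between $1$ and its value at $V_0$, so all three expressions in the theorem are $\asymp_r1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Changing $V$ by $O(\sigma)$ changes $W$ by $O(\sigma/(mW))=O(L/W)$, and this is absorbed by the error term in \eqref{Jlarge}. So is $\log2r\ll L$. As $W=\sqrt{V/m}+O(L)$, Lemma \ref{tilt} yields
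$$-\log\mu(|\vx|_\infty>V)=2m\big(W+O(L)\big)e^{W-L}=2\sqrt{mV}\,e^{W-L}\Big(1+O\big(L\sqrt{m/V}\big)\Big).$$
Substituting the values of $m$ and $W$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cr} H. Cram\'er, \emph{Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es}, Actualit\'es Sci. Indust. 736 (1938), 5--23.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.

\bibitem{FiM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. 676 (2013), 121--212; arXiv:0912.4908.

\bibitem{FHL} K. Ford, A. J. Harper and Y. Lamzouri, \emph{Extreme biases in prime number races with many contestants}, Math. Ann. 374 (2019), 517--551; arXiv:1711.08539.

\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large deviations of sums of random variables}, arXiv:2104.02048.

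\bibitem{HL} A. J. Harper and Y. Lamzouri, \emph{Orderings of weakly correlated random variables, and prime number races with many contestants}, Probab. Theory Related Fields 170 (2018), 961--1010; arXiv:1509.07188.

\bibitem{KT} S. Knapowski and P. Tur\'an, \emph{Comparative prime-number theory I}, Acta Math. Acad. Sci. Hungar. 13 (1962), 299--314.

\bibitem{La1} Y. Lamzouri, \emph{Large deviations of the limiting distribution in the Shanks--R\'enyi prime number race}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 147--166; arXiv:1103.0060. (Theorem numbers refer to the arXiv version.)

\bibitem{La2} Y. Lamzouri, \emph{Prime number races with three or more competitors}, Math. Ann. 356 (2013), 1117--1162; arXiv:1101.0836.

\bibitem{Lin} J. W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. 15 (1922), 211--225.

\bibitem{Mona} W. R. Monach, \emph{Numerical investigation of several problems in number theory}, Ph.D. thesis, University of Michigan, 1980.

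\bibitem{Mont} H. L. Montgomery, \emph{The zeta function and prime numbers}, Proceedings of the Queen's Number Theory Conference, 1979, Queen's Univ., Kingston, 1980, 1--31.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Large deviations of sums of independent random variables}, Acta Arith. 49 (1988), 427--434.

\bibitem{My} C. Myerscough, \emph{Application of an accurate remainder term in the calculation of residue class distributions}, arXiv:1301.1434.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
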